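# Asymptotics in infinite monoidal categories via first returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the asymptotic formula of Lacabanne, Tubbenhauer and Vaz for the number of summands in tensor powers. Their theorem is false as printed. We determine exactly when its formula holds, show that adding PF admissibility to its hypotheses suffices, and correct the error term. The proof of the formula uses one identity of generating functions and Bessel's inequality.

## 1. Introduction

### 1.1. Growth problems

Fix an object $\mathtt X$ of an additive Krull–Schmidt monoidal category. Let $b_n=b(n)$ count the indecomposable summands of $\mathtt X^{\otimes n}$ with multiplicity.

**Question 1.1** ([LTV])**.** At what exponential rate does $b_n$ grow? Is there an explicit $a(n)=a_n$ with $b(n)\sim a(n)$? How large is the *variance* $|b_n-a_n|$?

The main theorem of [LTV], in Section 5 there, concerns *sustainably positively recurrent* growth problems. Their fusion graph has a unique basic class $B$, of Perron–Frobenius (PF) dimension $\lambda$. The theorem makes three assertions.

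- **(A)** We have $b(n)\sim a(n)$, where $a(n)$ is a finite periodic multiple of $\lambda^n$ built from leading eigenvectors.
- **(B)** If $B$ is final, then the corresponding expressions $a_k(n)$ for finite cutoffs converge to $a(n)$.
- **(C)** If $B$ is finite and final, then $b_n/a_n\to1$ geometrically with ratio $|\lambda^{sec}/\lambda|$, and $|b_n-a_n|=O(|\lambda^{sec}|^n+n^e)$ for some $e$.

Under the printed hypotheses all three fail (Examples 4.3 and 4.4), so the literal statement cannot be proved. We prove the following instead, in Theorem 5.3 and Corollary 5.4.

1. We give a necessary and sufficient condition for (A). Our proof therefore covers every case in which (A) is true.
2. Assertions (A) and (B) hold as printed if the problem is also *PF admissible*. The introduction of [LTV] presents sustainable problems as a special case of admissible ones, but the definitions do not imply this.
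3. Assertion (C) fails even for admissible problems, because it ignores the growth rate $\tau$ of the part outside $B$. For these problems we prove geometric convergence with ratio $\max(|\lambda^{sec}|,\tau)/\lambda$.

The proof in [LTV] adapts [Ki, Section 7.1] to reducible matrices in fifteen steps. It finds the limit of each matrix entry and then sums a column. Here we sum first. Cutting paths at their visits to one vertex gives a scalar identity, and (A) follows from it in a few lines. No limit theorem for infinite matrices or Markov chains is used.

### 1.2. Key examples

A single condition, which we call a *gap*, gives (A), (B) and the corrected (C) at once. We verify it for:

- finite growth problems with one basic class;
- all nonzero objects of finite tensor categories, and all nonzero representations of finite groups;
- all PF admissible problems with a unique, positively recurrent, basic class.

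The last case is checked in Section 6, which the proof of the criterion for (A) does not need.

### 1.3. Wrap up

**Remark 1.2.** The closest earlier work, and the ideas we borrow, are as follows.

(a) The finite case is treated in [LTV0]. The theorem of [LTV] is applied to groups in [He] and to monoids in [HT], where it is cited as Theorem 5.10. The variance bounds there rely on (C).

(b) First return series, and the eigenvectors made from them, are classical [VJ, Ki]. They also appear in [LTV] and [GD].

(c) The analytic step is a form of the renewal theorem, and the factorization (5.1) goes back to [EFP]. We reprove what we need, using the decay of Fourier coefficients in place of Wiener's lemma. We believe this shortcut is folklore.

(d) The gap is a variant of strong $R$-positivity [Sw]. Related conditions appear in [GD] and, for reducible chains, in [CV]. Lemma 6.1 is Doeblin's argument. The dominance of projective summands goes back to [BK] and is used in [COT]. The character in Section 6 is modeled on [EGNO, Section 3.3]. For finite groups, $\tau$ is bounded by the invariant of [BS].

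We have not found the counterexamples, the criterion for (A), or Proposition 5.2(c) in the literature.

## 2. The basic setting

Let $R$ be an algebra over a unital subring of $\mathbb C$, with a basis $(c_i)$ that contains $c_0=1$ and has nonnegative real structure constants. Grothendieck rings are the motivating examples. We compare elements coefficientwise, write $[c_i]x$ for a coefficient of $x$, and write $|x|$ for the sum of its coefficients.

A *growth problem* is a pair $(R,c)$ with $c\ge0$, and we put $b_n=|c^n|$. As in [LTV], we discard the basis elements that occur in no power of $c$. Thus every $c_i$ is bounded by a multiple of some $c^r$.

The *action matrix* $M=(m_{ij})$ is given by $cc_j=\sum_i m_{ij}c_i$, and we write $M^n=(m_{ij}^{(n)})$. The *fusion graph* $\Gamma$ has the basis as its vertex set, with an edge $j\to i$ of weight $m_{ij}$ whenever $m_{ij}>0$. The weight of a path is the product of its edge weights. So $b_n$ is the total weight of the paths of length $n$ from $c_0$. The *cutoff* $\Gamma_k$ is the finite subgraph induced on the vertices within $k$ steps of $c_0$.

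A *class* is a strongly connected component. Its *PF dimension* is $\sup_{n\ge1}(m_{jj}^{(n)})^{1/n}$, for any vertex $j$ in it. By Fekete's lemma this is also the limit along multiples of the period. A class is *basic* if its PF dimension is maximal, and *final* if no edge leaves it.

We use the Perron–Frobenius theorem for finite nonnegative matrices freely, including the formula
$$\rho(A)=\sup_{j,\,n\ge1}\big((A^n)_{jj}\big)^{1/n}\tag{2.1}$$
for the spectral radius.

## 3. The dominating growth

For $y\ge0$, let $D(y)$ be the supremum of the spectral radii of the finite principal submatrices of left multiplication by $y$. This is the number $\mathrm{PFdim}^f y$ of [LTV]. Each coefficient of $y^nc_j$ involves only finitely many basis elements, so (2.1) gives
$$D(y)=\sup_{j,\,n\ge1}\big([c_j]\,y^nc_j\big)^{1/n}.\tag{3.1}$$
In particular, $D(c)$ is the supremum of the PF dimensions of the classes.

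**Definition 3.1** ([LTV])**.** The problem is *PF admissible* if $D(c_i)\ge1$ for all $i$, and $D(x)+D(y)\le D(x+y)$ and $D(y^n)\le D(y)^n$ for all $x,y\ge0$.

The following is the exponential growth theorem of [LTV, Section 3]. The argument for the upper bound is the one given there.

**Proposition 3.2.** *We have $b_n=\Omega(\gamma^n)$ whenever $0<\gamma<D(c)$. If the problem is PF admissible, then $b_n\le D(c)^n$, and hence $b_n^{1/n}\to D(c)$.*

*Proof.* By (3.1) there are $j$ and $r$ with $m_{jj}^{(r)}\ge\gamma^r$. Follow a fixed path from $c_0$ to $j$, run through closed paths of length $r$ as often as possible, and finish with an initial segment of a fixed one. This gives the lower bound. For the upper bound, $b_n\le\sum_i([c_i]c^n)D(c_i)\le D(c^n)\le D(c)^n$. ∎

## 4. Recurrent growth problems and first returns

Fix a vertex $p$ and a number $0<\lambda<\infty$. In the following series, a path of length $n$ contributes its weight times $(z/\lambda)^n$.

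- $F(z)=\sum f_nz^n$ counts closed paths at $p$ of positive length that have no inner vertex $p$.
- $v_j(z)$ counts paths from $p$ to $j$ that meet $p$ only at the start.
- $w_j(z)$ counts paths from $j$ to $p$ that meet $p$ only at the end.
- $N(z)=\sum N_nz^n$ counts paths from $c_0$ that never meet $p$.

Note that $v_p=w_p=1$. We also put
$$G(z)=\sum_n g_nz^n=w_0(z)\sum_jv_j(z).$$

**Convention 4.1.** From now on $\Gamma$ has a unique basic class $B$, of PF dimension $\lambda$, and $p\in B$. The class is *positively recurrent*, that is,
$$F(1)=1,\qquad \mu:=F'(1)<\infty.$$
Its period is $h=\gcd\{n:f_n>0\}$, and $\zeta=\exp(2\pi i/h)$.

This is the form of positive recurrence used in the proof in [LTV]. A problem is *sustainable* if, in addition, the PF dimensions of the other classes are bounded away from $\lambda$, and $m_{ij}^{(n)}=o((\lambda+\varepsilon)^n)$ for all $i,j$ and all $\varepsilon>0$. Our proofs use neither of these two extra conditions.

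**Lemma 4.2.**

(a) *We have*
$$\sum_n b_n(z/\lambda)^n=N(z)+\frac{G(z)}{1-F(z)}.$$

(b) *If $b_n=O(\lambda^n)$, then $G(1)<\infty$.*

(c) *If $G(1)<\infty$ and $z^h=1$, then $v(z)$ and $w(z)$ are right and left eigenvectors of $M$ for $\lambda/z$, and $w(z)^Tv(z)=\mu$.*

*Proof.* (a). A path from $c_0$ either avoids $p$, or can be cut at each of its visits to $p$.

(b). For $0<t<1$ we have $1-F(t)\le\mu(1-t)$. So (a) gives $G(t)\le\mu(1-t)\sum b_n(t/\lambda)^n$, which stays bounded as $t\to1$.

(c). Let $e_p$ be the coordinate vector of $p$. Appending an edge, prepending an edge, and marking an inner vertex of a path counted by $F$ give, respectively,
$$\tfrac z\lambda Mv=v+(F-1)e_p,\qquad \tfrac z\lambda w^TM=w^T+(F-1)e_p^T,\qquad w^Tv=1+zF'-F.$$
Both $w_0(1)$ and $\sum_jv_j(1)$ are finite. By the second identity at $z=1$, finiteness of $w_j(1)$ propagates along edges, so it holds for all $j$. Hence everything converges absolutely for $|z|\le1$. If $z^h=1$, then $F(z)=1$ and $zF'(z)=\mu$. ∎

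Define
$$a(n)=\frac h\mu\Big(\sum_{m\equiv n\bmod h}g_m\Big)\lambda^n\in(0,\infty].\tag{4.1}$$
This is positive, since the initial segments of a path counted by $F$ contribute to $\sum_jv_j$ in each of the degrees $0,\dots,h-1$. If $G(1)<\infty$, then
$$a(n)=\sum_{s=0}^{h-1}\frac{G(\zeta^{-s})}{\mu}\,\zeta^{sn}\lambda^n.\tag{4.2}$$
By Lemma 4.2(c), $G(\zeta^{-s})/\mu$ is the sum of the $c_0$-column of $vw^T/(w^Tv)$ for the eigenvalue $\zeta^s\lambda$. So (4.2) is the formula of [LTV], with the eigenvectors constructed in the proof there. We define $a_k(n)$ by the same expression, with the leading eigenvectors of $\Gamma_k$. As in [LTV], $\lambda^{sec}$ is the limit of the second largest eigenvalues of the cutoffs.

The next examples show that the printed theorem needs repair. In each of them $B$ is one vertex with a loop, so it is finite, final and positively recurrent.

**Example 4.3 (failure of (A) and (B)).** Let $R=\mathbb Z[x,p]/(p^2,\,xp-p)$, with basis $p,1,x,x^2,\dots$, and let $c=x+p$. The edges are $x^i\to x^{i+1}$, $x^i\to p$ and $p\to p$, all of weight one. So $B=\{p\}$, $\lambda=h=1$, and the other classes have PF dimension zero. Also $m_{ij}^{(n)}\le n$ for $n\ge1$, so the problem is sustainable.

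Assertion (A) would make $b_n$ converge. But $c^n=x^n+np$, so $b_n=n+1$. Moreover $a_k(n)=k+1$ diverges. Here $G(1)=\infty$.

Finiteness of $G(1)$ is not enough either. For $R=\mathbb Z[x,p]/(p^2-p,\,xp)$ and $c=2x+p$, the problem is again sustainable and $a(n)=1$. However, $b_n=2^n+1$ for $n\ge1$.

**Example 4.4 (failure of (C)).** Consider the Klein four group over $\mathbb F_2$, with its regular representation $\mathtt P$ and the indecomposables $\mathtt Z_{2n+1}$ of dimension $2n+1$ from [LTV, Section 4]. They satisfy
$$\mathtt Z_3\otimes\mathtt Z_{2n+1}\cong\mathtt Z_{2n+3}\oplus\mathtt P^{\oplus n},\qquad \mathtt Z_3\otimes\mathtt P\cong\mathtt P^{\oplus3}.$$
Take $\mathtt X=\mathtt Z_3\oplus\mathtt Z_3$. This problem is sustainable, and it is PF admissible because $D$ is the dimension. The cutoffs have only the eigenvalues $6$ and $0$, so $\lambda^{sec}=0$, and (C) predicts a polynomial variance. Counting dimensions gives
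$$b_n=\tfrac14\,6^n-\tfrac{2n-3}{4}\,2^n,$$
so the variance grows exponentially.

## 5. Asymptotics for positively recurrent problems

**Definition 5.1.** A growth problem has a *gap* if there are a vertex $p$ and numbers $0<\theta<\lambda$ such that:

- $F(1)=1$;
- the paths of length $n$ that start at $c_0$ or $p$ and have no inner vertex $p$ have total weight $O(\theta^n)$.

In this case $F$, $G$ and $N$ converge for $|z|<\lambda/\theta$. Every vertex other than $p$ is the end of such a path, so strongly connected subgraphs avoiding $p$ have PF dimension at most $\theta$. The series $1/(1-F)$ counts all closed paths at $p$ and has radius of convergence one, so the class of $p$ has PF dimension $\lambda$. Thus a gap implies Convention 4.1.

**Proposition 5.2.** *The following growth problems have a gap.*

(a) *Finite problems with a unique basic class and $\lambda>0$.*

(b) *Nonzero objects of finite tensor categories, and nonzero representations of finite groups over any field. Here $B$ is finite and final.*

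(c) *PF admissible problems satisfying Convention 4.1. Here $B$ is final.*

We prove this in Section 6.

For finite $B$, let $M_B$ be the corresponding block of $M$. Let $\sigma$ be the largest modulus below $\lambda$ of an eigenvalue of $M_B$, or zero if there is none. These eigenvalues occur in all large cutoffs, so $\sigma\le|\lambda^{sec}|$. Let $t_n$ be the total weight of the paths of length $n$ from $c_0$ that do not meet $B$ before their last vertex, and put $\tau=\limsup t_n^{1/n}$.

**Theorem 5.3.** *Assume Convention 4.1.*

(a) *The function $a(n)$ is finite and $b(n)\sim a(n)$ if and only if $G(1)<\infty$ and $N_n\to0$. If there is a gap, then these conditions hold and $b_n/a_n\to1$ geometrically.*

(b) *If there is a gap, or if $B$ is finite and $G(1)<\infty$, then $\lim_{k\to\infty}a_k(n)=a(n)$.*

(c) *If there is a gap and $B$ is finite and final, then $\max(\sigma,\tau)<\lambda$ and*
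$$|b_n-a_n|=O(\gamma^n)\quad\text{for every }\gamma>\max(\sigma,\tau).$$
*If moreover $t_n$ is polynomially bounded and $M_B$ is diagonalizable, then $|b_n-a_n|=O(\sigma^n+n^e)$ for some $e$.*

*Proof.* *Asymptotic.* By (4.1), $a$ is finite exactly when $G(1)<\infty$, so assume this. Write $U=G/(1-F)=\sum u_nz^n$, and put $u_n=0$ for $n<0$. Lemma 4.2(a) says that $b_n\lambda^{-n}=N_n+u_n$. Since $a_n\lambda^{-n}$ is periodic and positive, it suffices to prove that $u_n-a_n\lambda^{-n}\to0$.

As $F$ is a series in $z^h$ with $F(1)=1$, we can factor
$$1-F(z)=(1-z^h)Q(z),\qquad Q(z)=\sum_{k\ge0}q_kz^{hk},\qquad q_k=\sum_{m>hk}f_m.\tag{5.1}$$
Here $q_0=1$ and $\sum q_k=\mu/h$.

The function $Q$ has no zero with $|z|\le1$. Indeed, at such a zero $F(z)=1$, which forces $z^m=1$ whenever $f_m>0$. Then $z^h=1$, and so $Q(z)=\mu/h\neq0$.

Hence $(1-z^h)U=G/Q$ is holomorphic in the unit disc and continuous on its closure. Its Taylor coefficients are Fourier coefficients of its boundary values, so Bessel's inequality gives
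$$u_n-u_{n-h}\to0.\tag{5.2}$$
Comparing coefficients in $QU=G/(1-z^h)$ gives
$$\sum_{k\ge0}q_ku_{n-hk}=\sum_{m\le n,\ m\equiv n\bmod h}g_m.\tag{5.3}$$
In particular $0\le u_n\le G(1)$. By (5.2) and dominated convergence, the left side of (5.3) is $(\mu/h)u_n+o(1)$. By (4.1), the right side is $(\mu/h)a_n\lambda^{-n}+o(1)$. This proves the equivalence.

If there is a gap, then $N$ and $G/Q$ are holomorphic on a disc of radius greater than one. So $N_n$ and $u_n-u_{n-h}$ decay geometrically, and (a) follows.

*Finite approximation.* Let $F_k$ and $G_k=\sum_m g_{k,m}z^m$ count only the paths inside $\Gamma_k$. Their coefficients are bounded by those of $F$ and $G$, and each one agrees with them for large $k$. Let $\lambda_k$ be the PF dimension of the class of $p$ in $\Gamma_k$. Every closed path at $p$ lies in some cutoff, so $r_k:=\lambda/\lambda_k$ decreases to $1$.

For large $k$, this class has period $h$ and is the only basic class of $\Gamma_k$. If $B$ is finite, this is because the class equals $B$. If there is a gap, it is because the other classes have PF dimension at most $\theta$. So the leading eigenvalues of $\Gamma_k$ are simple. Lemma 4.2(c) only uses the graph, and by Proposition 5.2(a) it applies to $\Gamma_k$, with $\lambda_k$ in place of $\lambda$. This gives
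$$a_k(n)=\frac{h}{r_kF_k'(r_k)}\Big(\sum_{m\equiv n\bmod h}g_{k,m}r_k^m\Big)\lambda^n.$$
This tends to (4.1) by dominated convergence. Indeed, with a gap $F'$ and $G$ converge at some point greater than one, and for finite $B$ we eventually have $r_k=1$.

*Variance.* The gap gives $\tau\le\theta<\lambda$. Let the vector $x_m$ record, by endpoint, the weight of the paths from $c_0$ that first meet $B$ at step $m$. Then $|x_m|\le t_m$, and since $B$ is final,
$$b_n=\sum_{m\le n}|M_B^{n-m}x_m|+O(t_n).$$
The finite PF theorem gives $M_B^n=\lambda^n\Pi_n+E_n$, where $\Pi_n$ is $h$-periodic in $n\in\mathbb Z$ and $\|E_n\|=O(\gamma^n)$ for every $\gamma>\sigma$. In the diagonalizable case, $\|E_n\|=O(\sigma^n)$. The function $\pi(n)=\sum_{m\ge0}\lambda^{-m}|\Pi_{n-m}x_m|$ is periodic, and
$$b_n-\pi(n)\lambda^n=O\Big(\sum_{m\le n}\|E_{n-m}\|\,t_m+\sum_{m\ge n}\lambda^{n-m}t_m\Big).$$
Summing geometric series shows that the right side satisfies both claimed bounds under their respective hypotheses. In particular it is $o(\lambda^n)$, so $\pi(n)\lambda^n=a(n)$ by (a). ∎

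Together with Proposition 5.2(c), this gives the repaired theorem in the terminology of [LTV].

**Corollary 5.4.** *For a PF admissible, sustainably positively recurrent growth problem, $B$ is final and (A) and (B) hold. The convergence $b_n/a_n\to1$ is geometric. If $B$ is finite, then it has ratio $\max(|\lambda^{sec}|,\tau)/\lambda$, in the sense that $b_n/a_n-1=O(\beta^n)$ for every larger $\beta$.*

**Example 5.5.** In Example 4.4 we have $F(z)=z$ and $G(1)=\sum_{n\ge1}(n-1)3^{-n}=\frac14$, so $a(n)=\frac14 6^n$. Also $\sigma=0$ and $t_n=n2^n$ for $n\ge1$. The rate $\tau=2$ in Theorem 5.3(c) is therefore attained.

**Remark 5.6.** If $\Gamma$ is finite, then $\tau\le|\lambda^{sec}|$, and Theorem 5.3(c) gives the ratio stated in (C). For an infinite basic class without a gap, we make no claim about (B).

## 6. Growth problems with a gap

It remains to prove Proposition 5.2. A *dimension function* is an algebra homomorphism $d\colon R\to\mathbb C$ with $d(c_i)\in[1,\infty)$ for all $i$.

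**Lemma 6.1.** *Let $c\neq0$, let $d$ be a dimension function, and let $S$ be a finite set of vertices that have paths to $p$. Suppose that, for every $j$, the terms of $pc_j$ in $S$ contribute at least half of $d(pc_j)$. Then there is a gap, with $\lambda=d(c)$.*

*Proof.* Consider the random walk that moves from $j$ to $i$ with probability $m_{ij}d(c_i)/(\lambda d(c_j))$. Choose $r$ and $\varepsilon>0$ with $c^r\ge\varepsilon p$. Then $c^rc_j\ge\varepsilon pc_j$. So, from any starting vertex, the walk is in $S$ after $r$ steps with probability at least $\varepsilon d(p)/(2\lambda^r)$.

From the finite set $S$ it reaches $p$ in boundedly many steps, with probability bounded below. Hence the probability of avoiding $p$ at times $1,\dots,n-1$ is $O(\beta^n)$ for some $0<\beta<1$, uniformly in the starting vertex.

The weight of a path of length $n$ from $j$ to $i$ is its probability times $\lambda^nd(c_j)/d(c_i)$. So $F(1)$ is the probability of returning to $p$, which is one. Since $d(c_i)\ge1$, we can take $\theta=\beta\lambda$. ∎

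*Proof of Proposition 5.2.* *(a).* Deleting $p\in B$ leaves a matrix of spectral radius less than $\lambda$, which gives $\theta$. So $F$ converges beyond $1$. As $1/(1-F)$ has radius of convergence one, we get $F(1)=1$.

*(b).* Pass to the tensor subcategory generated by $\mathtt X$, or to the quotient group that acts faithfully. Then every indecomposable projective is a summand of a tensor power of $\mathtt X$, by [CEOT, Appendix A] or [BK]. Let $S$ be the finite set of indecomposable projectives. It spans a two-sided ideal [EGNO, Proposition 4.2.12].

For $\mathtt P,\mathtt P'\in S$, the evaluation map $\mathtt P'\otimes\mathtt P^*\otimes\mathtt P\to\mathtt P'$ is onto, so it splits. Since $\mathtt P'\otimes\mathtt P^*$ is projective, $\mathtt P'$ is a summand of some $\mathtt X^{\otimes n}\otimes\mathtt P$. Thus $S$ is a final class. Lemma 6.1 applies to any $p\in S$, with $d$ the Frobenius–Perron dimension of the tensor category, or the vector space dimension.

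*(c).* We construct a dimension function and apply Lemma 6.1. Since $D(c)=\lambda$, Proposition 3.2 and Lemma 4.2 show that $v=v(1)$ and $w=w(1)$ are $\lambda$-eigenvectors with finite entries and $w^Tv=\mu$. We view left eigenvectors as linear forms on $R$. Let $J$ be the set of vertices reachable from $p$.

Let $\phi\ge0$ satisfy $\phi^TM=\lambda\phi^T$. Substituting this equation into itself repeatedly, and stopping on arrival at $p$, gives $\phi\ge\phi_pw$. The difference is a nonnegative solution vanishing at $p$, and the zeros of such a solution propagate along edges. The same argument applies to $\psi\ge0$ with $M\psi=\lambda\psi$, with the edges reversed. Thus
$$\begin{aligned}&\phi\ge\phi_pw,&&\text{with equality on }J,\\ &\psi\ge\psi_pv,&&\text{with equality at vertices having a path to }p.\end{aligned}\tag{6.1}$$

*Step 1: $J$ spans a right ideal.* Let $y\ge0$, and suppose that the part $x$ of $py$ outside $J$ is nonzero. We have $c^npy\ge m_{pp}^{(n)}py$, and no edge leaves $J$. So the block $A$ of $M^n$ on the finite support of $x$ satisfies $Ax\ge m_{pp}^{(n)}x$, and hence $\rho(A)\ge m_{pp}^{(n)}$.

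This support meets only finitely many classes, none of them basic. By (2.1), $\rho(A)\le(\lambda')^n$ for some fixed $\lambda'<\lambda$. This is a contradiction for large multiples $n$ of $h$. So $py$ is supported on $J$. Every element of $J$ is bounded by a multiple of some $c^np$, and the claim follows.

*Step 2: $d(y):=w(py)$ is an algebra homomorphism.* For $y\ge0$, apply (6.1) to $\phi(x)=w(xy)$. This gives $w(xy)\ge w(x)d(y)$ for all $x\ge0$, with equality if $x$ is supported on $J$. By Step 1 we may take $x=py'$, and we get $d(y'y)=d(y')d(y)$. Also $d(1)=1$.

Taking $x=1$ instead gives $w\ge w_0d$. Since $w(c)=\lambda w_0$ and $w_0>0$, it follows that $d(c)\le\lambda$.

*Step 3: $d$ is a dimension function and $w=w_0d$.* Let $c_l$ be a vertex, let $\varepsilon>0$ be its coefficient in some $c^r$, and put $y=c^r-\varepsilon c_l\geq 0$. Admissibility gives $D(y)\le\lambda^r-\varepsilon$. If $y$ and $c^r$ had the same $B\times B$ block, then (3.1) would give $D(y)\ge\lambda^r$. Therefore:

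$(*)$ for every $l$ there are $i,j\in B$ such that $c_i$ occurs in $c_lc_j$.

For $c_l=p$ this gives some $j\in B$ with $d(c_j)>0$, because $w$ is positive on $B$. Then $d(c)^nd(c_j)\ge m_{jj}^{(n)}d(c_j)$ for all $n$, so $d(c)=\lambda$. Consequently $w-w_0d\ge0$ solves the left eigenvalue equation. It vanishes at $c_0$, so it is zero.

It follows that $d$ is positive on $B$, and then by $(*)$ at every vertex. So $d$ is a strictly positive left eigenvector for multiplication by $c_l$, with eigenvalue $d(c_l)$. Hence $d(c_l)\ge D(c_l)\ge1$. Moreover $w>0$, so every vertex has a path to $p$, and $B$ is final.

*Step 4: the set $S$.* Fix $j$ and put $\psi=\sum_iv_i\,c_ic_j$. Then $w(\psi)=\mu\,d(c_j)$ is finite, so $\psi$ has finite entries, and associativity gives $M\psi=\lambda\psi$. By (6.1), $\psi$ is a multiple of $v$, and applying $w$ shows that $\psi=d(c_j)v$. Since $v_p=1$, we obtain
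$$pc_j\le d(c_j)\,v\qquad\text{for all }j.$$
Finally, $\sum_iv_id(c_i)=\mu/w_0$ is finite. Choose a finite set $S$ with $\sum_{i\notin S}v_id(c_i)\le d(p)/2$. The terms of $pc_j$ outside $S$ then contribute at most $d(c_j)d(p)/2=d(pc_j)/2$, so Lemma 6.1 applies. ∎
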